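\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mbbS}{\mathbb{S}}
\newcommand{\mbbG}{\mathbb{G}}
\newcommand{\mbbH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf{T}}}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the quantum Jordan theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum automorphism groups of trees are exactly the quantum groups obtained from the trivial one by free products and free wreath products with quantum symmetric groups. We give a short, self-contained proof of this theorem of van Dobben de Bruyn, Kar, Roberson, Schmidt and Zeman, and of Meunier. One elementary lemma lets us color the tree by its classical orbits. After that, the classical induction goes through with no use of quantum isomorphism.
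\end{abstract}

\maketitle

\section{Introduction}

By a theorem going back to Jordan~\cite{Jordan}, a group is the automorphism group of a tree precisely when it can be built from the trivial group by direct products and wreath products with symmetric groups. This note gives a short proof of the quantum counterpart of that theorem.

Wang~\cite{Wang98} introduced the quantum symmetric group $\mbbS_n^+$, and Bichon~\cite{Bichon03} and Banica~\cite{Banica} used it to attach quantum automorphism groups to graphs. We follow Banica's definition. For almost all trees, this quantum group is strictly larger than the automorphism group~\cite{JSW}. Van Dobben de Bruyn, Kar, Roberson, Schmidt and Zeman~\cite{DKRSZ}, and independently Meunier~\cite{Meunier}, determined which quantum groups occur.

\begin{theorem}\label{thm:main}
Up to isomorphism, the class $\mathcal{T}$ of quantum automorphism groups of trees is the smallest class $\mathcal{S}$ of compact quantum groups such that
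\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mathcal{S}$ contains the trivial quantum group $\one$;
\item $\mbbG \ast \mbbH \in \mathcal{S}$ for all $\mbbG,\mbbH \in \mathcal{S}$;
\item $\mbbG \wr_* \mbbS_n^+ \in \mathcal{S}$ for all $\mbbG \in \mathcal{S}$ and $n \geq 1$.
\end{enumerate}
\end{theorem}

The proofs in \cite{DKRSZ,Meunier}, and their extensions to block graphs in \cite{DFKRZ,FMP}, follow Jordan's recursion and establish a quantum version of each step. In particular, they need three facts: quantum automorphisms preserve the center; they mix two components only if these are quantum isomorphic; and quantum isomorphic rooted trees are isomorphic. In~\cite{DKRSZ}, the first fact is derived from results on the Weisfeiler--Leman algorithm, and the third from results on fractional isomorphism. In~\cite{Meunier}, the third is proved by a separate induction over quantum isomorphisms of rooted forests.

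We keep the recursion, but replace these three facts by one lemma, applied once before the recursion starts: the quantum orbits of a tree are its classical orbits. We then work with rooted forests that are colored by their classical orbits \emph{by definition}. The center, the depth of a vertex and the isomorphism type of a branch are then preserved for the classical reason, and the free product formula is immediate. The free wreath product formula, which \cite{DKRSZ} imports from~\cite{BB}, becomes a short calculation that we give in full. Beyond the definitions, we use only the fact that the center of a tree is a vertex or an edge. Like the proof in~\cite{DKRSZ}, ours computes the quantum automorphism group in polynomial time, since the recursion only requires finding the center and testing rooted trees for isomorphism.

The contribution is this route, and the ingredients have earlier sources. The first half of the proof of the orbit lemma shows that quantum orbits form an equitable partition, which is contained in~\cite{LMR}. The second half is the covering argument of Angluin~\cite{Angluin} and Leighton~\cite{Leighton}; see also~\cite{HNP}. The lemma can also be deduced from Tinhofer's theorem that trees are compact~\cite{Tinhofer}, a property that is related to quantum automorphisms in~\cite{BCGS}. The maps in Lemma~\ref{lem:wreath} are those of Bichon~\cite{Bichon04}. Deleting the central edge, adding new roots and attaching a path are devices that also appear in~\cite{DKRSZ}.

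Section~\ref{sec:orbits} proves the orbit lemma, Section~\ref{sec:rooted} passes from trees to rooted forests, and Section~\ref{sec:main} carries out the induction.

\section{Preliminaries}

Graphs are finite, simple and nonempty. We write $A_X$ for the adjacency matrix of a graph $X$, and $N(x)$ for the set of neighbors of a vertex $x$. The \emph{eccentricity} of a vertex in a tree is its largest distance to any vertex, and the vertices of least eccentricity form the \emph{center}. The center is one vertex or two adjacent vertices~\cite{Jordan}.

\begin{definition}
A \emph{rooted forest} is a forest with one distinguished vertex, the \emph{root}, in each component. A connected rooted forest is a \emph{rooted tree}. The \emph{depth} of a vertex is its distance to the root of its component. Isomorphisms and automorphisms of rooted forests must map roots to roots.
\end{definition}

\begin{definition}
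A \emph{magic unitary} is a square matrix of projections in a unital $C^*$-algebra whose rows and columns all sum to $1$. A \emph{quantum permutation group} $\mbbG = (C(\mbbG),u)$ is a unital $C^*$-algebra generated by the entries of a magic unitary $u$, such that $u_{xy} \mapsto \sum_z u_{xz} \otimes u_{zy}$ extends to a $*$-homomorphism $C(\mbbG) \to C(\mbbG) \otimes C(\mbbG)$. This map is the \emph{comultiplication}, and $u$ is the \emph{fundamental representation}. An \emph{isomorphism} is a $*$-isomorphism that intertwines the comultiplications.
\end{definition}

Projections that sum to $1$ are pairwise orthogonal, so the entries in any row of a magic unitary are pairwise orthogonal. Note also that replacing $u$ by $1 \oplus u$ changes neither $C(\mbbG)$ nor the comultiplication.

\begin{definition}
The \emph{quantum automorphism group} $\Qut(X)$ of a graph $X$ is given by the universal $C^*$-algebra generated by a magic unitary $u = [u_{xy}]_{x,y \in V(X)}$ with $A_X u = u A_X$. If the vertices of $X$ are colored, one also imposes $u_{xy} = 0$ for $x$ and $y$ of different colors. The edgeless graph on $n$ vertices gives $\mbbS_n^+$, and $\one = \Qut(K_1)$.
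\end{definition}

\begin{definition}\label{def:products}
Let $\mbbG = (C(\mbbG),g)$ and $\mbbH = (C(\mbbH),h)$ be quantum permutation groups. The \emph{free product} $\mbbG \ast \mbbH$ is given by the universal unital free product $C(\mbbG) \ast C(\mbbH)$, with fundamental representation $g \oplus h$.

The \emph{free wreath product} $\mbbG \wr_* \mbbS_n^+$ is obtained from the free product of $n$ copies of $C(\mbbG)$ and one copy of $C(\mbbS_n^+)$, with fundamental representations $g^1,\dots,g^n$ and $v$, by imposing $g^a_{xy} v_{ab} = v_{ab} g^a_{xy}$ for all $a,b,x,y$. Its fundamental representation is the magic unitary
\[
w_{(a,x),(b,y)} = g^a_{xy} v_{ab}.
\]
\end{definition}

These products are due to Wang~\cite{Wang95} and Bichon~\cite{Bichon04}. Their definitions make no reference to $g$ and $h$, so isomorphic factors give isomorphic products.

\section{Quantum orbits of trees}\label{sec:orbits}

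\begin{lemma}\label{lem:orbits}
Let $T$ be a tree and let $u$ be a magic unitary that commutes with $A_T$. If $u_{xy} \neq 0$, then some automorphism of $T$ maps $x$ to $y$.
\end{lemma}

\begin{proof}
Let $\sim$ be the smallest equivalence relation on $V(T)$ such that $s \sim t$ whenever $u_{st} \neq 0$. The indicator vector $\chi$ of an equivalence class satisfies $u\chi = \chi$, so the vector $d = A_T\chi$ satisfies $ud = d$. Multiplying the equation $\sum_z u_{sz} d_z = d_s 1$ by $u_{st}$ gives $(d_t - d_s)u_{st} = 0$. Hence $d$ is constant on classes. In other words,
\begin{equation}\label{eq:equitable}
\text{equivalent vertices have equally many neighbors in each class.}
\end{equation}

We now construct a map $\sigma \colon V(T) \to V(T)$ that keeps every vertex in its class. Put $\sigma(x) = y$, and visit the vertices $z$ in order of their distance from $x$. On visiting $z$, extend $\sigma$ so that it maps $N(z)$ bijectively onto $N(\sigma(z))$. For $z = x$ this is possible by~\eqref{eq:equitable}. For $z \neq x$, since $T$ is a tree, the only neighbor of $z$ on which $\sigma$ is already defined is the neighbor $z'$ closer to $x$. By construction, $\sigma(z')$ is a neighbor of $\sigma(z)$ in the class of $z'$. So \eqref{eq:equitable} lets us match the remaining neighbors of $z$ with those of $\sigma(z)$, class by class.

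The map $\sigma$ sends each path to a walk without backtracking, and in a tree such a walk is a path. Thus $\sigma$ is injective, hence bijective. As it maps each $N(z)$ onto $N(\sigma(z))$, it is an automorphism.
\end{proof}

\section{Reduction to rooted forests}\label{sec:rooted}

We build the conclusion of Lemma~\ref{lem:orbits} into a definition.

\begin{definition}
Let $F$ be a rooted forest. A matrix $u = [u_{xy}]_{x,y \in V(F)}$ over a unital $C^*$-algebra is \emph{admissible} for $F$ if
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $A_F u = u A_F$, and
\item\label{A2} $u_{xy} = 0$ unless $x$ and $y$ lie in the same orbit of $\Aut(F)$.
\end{enumerate}
Let $Q(F)$ be the quantum automorphism group of $F$ colored by the orbits of $\Aut(F)$. Thus $C(Q(F))$ is the universal $C^*$-algebra generated by an admissible magic unitary.
\end{definition}

Let $\rho$ be the indicator vector of the set of roots of $F$, and let $D$ be the diagonal matrix with diagonal $\rho$. The roots form a union of orbits, so every magic unitary $u$ with property~\ref{A2} satisfies
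\begin{equation}\label{eq:roots}
u\rho = \rho, \qquad \rho\tr u = \rho\tr, \qquad uD = Du.
\end{equation}

For a tree $T$, let $T^\circ$ be the rooted forest obtained by making the central vertices roots and, if there are two, deleting the edge between them.

\begin{proposition}\label{prop:center}
For every tree $T$ we have $\Qut(T) \cong Q(T^\circ)$.
\end{proposition}

\begin{proof}
Automorphisms of $T$ preserve the center, so $\Aut(T) = \Aut(T^\circ)$. By Lemma~\ref{lem:orbits}, every magic unitary that commutes with $A_T$ therefore satisfies~\ref{A2} for $T^\circ$. By~\eqref{eq:roots}, every magic unitary that satisfies~\ref{A2} commutes with $\rho\rho\tr - D = A_T - A_{T^\circ}$. Hence a magic unitary commutes with $A_T$ if and only if it is admissible for $T^\circ$.
\end{proof}

\section{Quantum automorphisms of rooted forests and trees}\label{sec:main}

We compute the effect on $Q$ of three operations. For a rooted forest $F$, let $F^+$ be the rooted tree whose root is a new vertex adjacent to the old roots, and let $nF$ be the disjoint union of $n$ copies of $F$.

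\begin{lemma}\label{lem:plus}
For every rooted forest $F$ we have $Q(F^+) \cong Q(F)$.
\end{lemma}

\begin{proof}
The automorphisms of $F^+$ are those of $F$, extended to fix the new root. So the magic unitaries satisfying~\ref{A2} for $F^+$ are the matrices $1 \oplus u$, where $u$ is a magic unitary satisfying~\ref{A2} for $F$. By~\eqref{eq:roots}, such a matrix commutes with
\[
A_{F^+} = \begin{pmatrix} 0 & \rho\tr \\ \rho & A_F \end{pmatrix}
\]
if and only if $u$ commutes with $A_F$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $F_1$ and $F_2$ be rooted forests such that no component of $F_1$ is isomorphic, as a rooted tree, to a component of $F_2$. Then $Q(F_1 \sqcup F_2) \cong Q(F_1) \ast Q(F_2)$.
\end{lemma}

\begin{proof}
We have $\Aut(F_1 \sqcup F_2) = \Aut(F_1) \times \Aut(F_2)$. So the admissible magic unitaries for $F_1 \sqcup F_2$ are exactly the matrices $u_1 \oplus u_2$, where $u_i$ is an admissible magic unitary for $F_i$.
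\end{proof}

\begin{lemma}\label{lem:wreath}
For every rooted tree $R$ and $n \geq 1$ we have $Q(nR) \cong Q(R) \wr_* \mbbS_n^+$.
\end{lemma}

\begin{proof}
Write $(a,x)$ for the $a$th copy of $x \in V(R)$, and let $r$ be the root of $R$. The vertices $(a,x)$ and $(b,y)$ share an orbit in $nR$ exactly when $x$ and $y$ do in $R$. So a matrix is admissible for $nR$ if and only if its $n^2$ blocks are admissible for $R$. In particular, the fundamental representation $w$ of $Q(R) \wr_* \mbbS_n^+$, with blocks $g^a v_{ab}$, is admissible. If $u$ is the fundamental representation of $Q(nR)$, we thus get a $*$-homomorphism with $u \mapsto w$.

For the other direction, let $m = u^{ab}$ be a block of $u$. We claim that all rows and columns of $m$ sum to $p_{ab} := m_{rr}$. By~\ref{A2}, $m_{xy} = 0$ unless $x$ and $y$ have the same depth, so row $r$ sums to $p_{ab}$. If $x$ has parent $x'$, and $y$ has the same depth as $x'$, then the $(x,y)$ entry of the equation $A_R m = m A_R$ reads
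\[
m_{x'y} = \sum_{z \text{ child of } y} m_{xz}.
\]
Summing over all such $y$ shows that rows $x'$ and $x$ have the same sum. This proves the claim for rows. The transpose of $m$ is also admissible, which gives the claim for columns.

By the claim, $p = [p_{ab}]$ is a magic unitary. The admissible matrix $h^a := \sum_b u^{ab}$ is a magic unitary too: each entry is a sum of projections from one row of $u$, and each row and column sums to $\sum_b p_{ab} = 1$. Moreover, $h^a_{xy} = \sum_c u^{ac}_{xy}$ and $p_{ab} = \sum_z u^{ab}_{xz}$ are sums of entries from row $(a,x)$ of $u$ with exactly one term in common. Therefore
\[
h^a_{xy}\, p_{ab} = u^{ab}_{xy} = p_{ab}\, h^a_{xy}.
\]
So $g^a \mapsto h^a$ and $v \mapsto p$ define a $*$-homomorphism with $w \mapsto u$. The two homomorphisms exchange the fundamental representations, so they are mutually inverse and intertwine the comultiplications.
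\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal{F}$ be the class of quantum groups isomorphic to $Q(F)$ for some rooted forest $F$. We show that $\mathcal{S} = \mathcal{F} = \mathcal{T}$.

First we prove $Q(F) \in \mathcal{S}$ by induction on $|V(F)|$. A single vertex gives $\one$. Any larger $F$ is connected, or consists of several isomorphic components, or has two non-isomorphic components. Accordingly, it has the form $F_1^+$, or $nR$ with $n \geq 2$, or $F_1 \sqcup F_2$ with $F_1$ consisting of all components of one isomorphism type. Lemmas~\ref{lem:plus}, \ref{lem:wreath} and~\ref{lem:free}, respectively, complete the induction. Hence $\mathcal{F} \subseteq \mathcal{S}$.

Next, $\mathcal{F}$ contains $\one$, and it contains $Q(F) \wr_* \mbbS_n^+ \cong Q(n(F^+))$ for all $F$ and $n$. Given rooted forests $F_1$ and $F_2$, add new roots to $F_1$ repeatedly until it becomes a rooted tree $R$ with more vertices than $F_2$. Then $Q(F_1) \ast Q(F_2) \cong Q(R \sqcup F_2)$ by Lemmas~\ref{lem:plus} and~\ref{lem:free}. Hence $\mathcal{S} \subseteq \mathcal{F}$.

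Proposition~\ref{prop:center} gives $\mathcal{T} \subseteq \mathcal{F}$. For the converse, let $F$ be a rooted forest, let $k$ be the largest depth in $F^+$, and let $P$ be the path with $k$ edges, rooted at one end. Then $Q(P) \cong \one$ by~\ref{A2}. If $F^+ \cong P$, then $Q(F) \cong \one = \Qut(K_1)$. Otherwise, let $T$ be the tree obtained by joining the roots of $F^+$ and $P$ by an edge. A vertex of depth $j$ in either half has eccentricity $j + 1 + k$ in $T$. So the two roots form the center, $T^\circ = F^+ \sqcup P$, and
\[
\Qut(T) \cong Q(F^+ \sqcup P) \cong Q(F^+) \ast \one \cong Q(F).
\]
Hence $\mathcal{F} \subseteq \mathcal{T}$.
\end{proof}

\end{document}
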